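\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sinc}{\operatorname{sinc}}
\begin{document}

\title{Travelling wave and multi-soliton solutions\\ for nonlinear equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct travelling waves for equations of KdV type of any odd order. We show that whenever the third order equation has a soliton or a kink, so does every higher order equation with the same flux and nonnegative dispersion coefficients, at the same speed. Only mild conditions on the potential are needed, and no bound on its growth. At fifth order, if the vacua have oscillating modes, there are in fact infinitely many solitons. Our main result is that equations of every order from five on have bound states of any number of solitons, as well as spatially chaotic travelling waves. With a single dispersive term and a polynomial flux with nonnegative coefficients, this holds at every positive speed. With arbitrary polynomial dispersion and any focusing polynomial flux, it holds at all large speeds. No spectral or transversality hypothesis is made.
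\end{abstract}

\maketitle

\section{Introduction}

Travelling waves are usually the first solutions that one looks for in a nonlinear dispersive equation. For a third order equation of KdV type, the profile of such a wave moves like a particle in a potential, and the solitons and kinks can be read off from the zeros of that potential. Bazeia, Das, Losano and Silva \cite{bdls} turned this into a method for generating solutions, in which one potential is deformed into another \cite{blm}. The method rests on a first order equation for the profile, which is lost when the dispersion is of higher order. They ended by asking about multi-soliton solutions and about a systematic treatment of higher order equations, and they singled out the existence of a soliton for
\be
u_t+\alpha uu_x+\delta u_{xxxxx}=0.\label{fifth}
\ee

Single solitons can be found variationally, at any order, when the flux $f$ is a power \cite{weinstein} or obeys a condition such as $u^2f'(u)\geq p\,uf(u)$ with $p>1$ \cite{el,al}; see also \cite{at,groves,svdb} for the fifth order case. This already gives a soliton for \eqref{fifth}, but such conditions exclude the multi-well potentials of \cite{bdls}. General nonlinearities in the sense of Berestycki and Lions \cite{bl} have been treated for higher order operators in two or more dimensions, under growth conditions \cite{dps,ccm}.

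Bound states of several solitons were predicted long ago from the oscillation of the soliton tails \cite{gorshkov}. They have been established when the profile equation has a four dimensional phase space, for the quadratic flux \cite{ct,buffoni,bct,bs}, for potentials with equal wells \cite{kkv}, and for the related quartic Schr\"odinger equation \cite{pa}. In higher dimensions, gluing arguments such as those of \cite{sandstede} require that the soliton be nondegenerate and that the oscillating mode be present in its tail. Neither property is automatic. In particular, the nondegeneracy criteria of \cite{al} apply to positive solitons, whereas those in question change sign. To our knowledge, the existence of bound states at all orders has remained unproved, although solitons with dispersion of high order are now studied in optics \cite{runge}.

In this paper we first show that the criterion which produces a soliton or a kink at third order does so at every order. We then prove that bound states of any number of solitons exist at every order from five on. The main step is to establish the two properties just mentioned. We do this by combining a bound on the side lobes of the soliton, uniform in the order, with a count of sign changes among its derivatives.

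Section {\bf II} sets up the problem and states the results. In section {\bf III} solitons and kinks are obtained from the potential, and in section {\bf IV} one such wave is shown to generate infinitely many solitons at fifth order. Section {\bf V} constructs a soliton with oscillating tails at any order, and section {\bf VI} builds the bound states from it. We apply the results to the equations of \cite{bdls} in section {\bf VII} and list some open questions in section {\bf VIII}.

\section{Essentials of the method}

Consider the equation of order $2m+1$
\be
u_t+(f(u))_x-(Mu)_x=0,\qquad M=\sum_{j=1}^m a_j(-\partial_x^2)^j,\qquad a_m>0,\label{general}
\ee
where $f\in C^1(\R)$ and $f(0)=f'(0)=0$. A linear term in $f$ would only shift the speed. A wave $u=U(x-ct)$ that leaves the state $u=0$ satisfies
\be
MU+V'(U)=0,\qquad V(u)=\frac c2\,u^2-\int_0^u f(s)\,ds.\label{profile}
\ee
The potential $V$ does not depend on the order. We call a nonconstant solution with $U(-\infty)=0$ a soliton if $U(+\infty)=0$, and a kink if $U(+\infty)$ is finite and nonzero. No integrability is implied, and translates are identified.

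Equation \eqref{profile} has the first integral
\be
H=V(U)+\frac12\sum_{j=1}^m a_j\sum_{i=1}^{2j-1}(-1)^{i+j-1}U^{(i)}U^{(2j-i)},\qquad \frac{dH}{dx}=U'\,(MU+V'(U)).\label{H}
\ee
If a solution is bounded on a half line, interpolation on unit intervals bounds its derivatives up to order $2m$, and the differentiated equation bounds the next one. So $H=0$ on solitons and kinks, and their limits belong to the set of vacua
\be
Z=\{\zeta:\ V(\zeta)=V'(\zeta)=0\}.
\ee
We shall use the action and the weighted gradient energy
\be
J(u)=\int\Big(\frac12\sum_j a_j(u^{(j)})^2+V(u)\Big)dx,\qquad T(u)=\sum_j ja_j\int (u^{(j)})^2dx.
\ee
For an exponentially convergent soliton or kink, integrating $H=0$ over the line gives $J(U)=T(U)$.

Near a vacuum $\zeta$ the linear modes are $e^{\lambda x}$, where $\lambda$ is a root of
\be
P(\lambda)=V''(\zeta)+\sum_j a_j(-\lambda^2)^j.
\ee
Let $\lambda=-\kappa+i\beta$ be a simple root with $\kappa,\beta>0$. The quadratic part $H_2$ of $H$ is conserved by the linear equation, so only products of modes with opposite exponents contribute to it. Substitution in \eqref{H} gives
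\be
H_2\big[\re(Ae^{\lambda x}+Be^{-\lambda x})\big]=\tfrac12\re(\gamma AB),\qquad \gamma=-\lambda P'(\lambda)\neq0.\label{H2}
\ee

For $m=1$, the relation $H=0$ is the first order equation $a_1U'^2=2V(U)$ behind the method of \cite{bdls}. When $c>0$, it has a soliton or a kink exactly when $V$ has a zero other than the origin. This condition remains sufficient at every order.

\begin{theorem}\label{t1}
Let $m\geq1$, $c>0$ and $a_j\geq0$ for all $j$. Suppose that $Z$ is finite and $\liminf_{|u|\to\infty}|V(u)|>0$. If $V$ has a zero other than the origin, then \eqref{profile} has a soliton or a kink. It has a soliton if $Z=\{0\}$.
\end{theorem}

The two side conditions hold for every polynomial flux. For such a flux, $Z\neq\{0\}$ requires $c$ to be a critical value of the polynomial $2u^{-2}\int_0^uf$, which happens for only finitely many speeds. At fifth order the alternative of a kink can be removed.

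\begin{theorem}\label{t2}
In addition to the hypotheses of Theorem \ref{t1}, let $m=2$ and $a_1^2<4a_2V''(\zeta)$ for every $\zeta\in Z$. Then \eqref{profile} has infinitely many solitons.
\end{theorem}

We call a polynomial flux of degree $p\geq2$ focusing if $p$ is even or its leading coefficient is positive. Our main result is the following.

\begin{theorem}\label{t3}
Let $m\geq2$, and assume one of the following:

(a) $M=a_m(-\partial_x^2)^m$, $f$ is a nonzero polynomial with nonnegative coefficients, and $c>0$;

(b) $a_1,\dots,a_{m-1}$ are arbitrary real numbers, $f$ is a focusing polynomial, and $c$ is sufficiently large.

\noindent Then there are an even soliton $U$ and constants $\ell_0$ and $\beta>0$ with this property. Given $\epsilon>0$, there is $n_0$ such that for every $n\geq n_0$, every $N\geq2$ and all integers $n_1,\dots,n_{N-1}\in[n,3n/2]$, equation \eqref{profile} has a soliton $u$ with
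\be
\sup_x\Big|u(x)-\sum_{i=1}^NU(x-x_i)\Big|\leq\epsilon,\qquad \Big|x_{i+1}-x_i-\ell_0-\frac{\pi n_i}{\beta}\Big|\leq\epsilon,\label{multi}
\ee
for suitable centres $x_i$. For every doubly infinite sequence of integers $n_i\in[n,3n/2]$ there is a bounded solution that satisfies the corresponding estimates.
\end{theorem}

Case (b) is sharp. For $m=1$ the unstable manifold of the origin has two branches, so there are at most two solitons. If $f$ is not focusing, then $f(u)/u$ is bounded above. For large $c$ the operator $M+c-f(U)/U$ is then positive, and there is no soliton at all.

\section{Solitons and kinks from the potential}

In this section we prove Theorem \ref{t1}. The variational argument controls only $T$, so we first show that this is enough to keep a solution bounded. Fix $\sigma>0$ such that $V''\geq c/2$ on $[-\sigma,\sigma]$.

\begin{lemma}\label{l1}
Under the hypotheses of Theorem \ref{t1}, let $U$ solve \eqref{profile} on $\R$, with $T(U)<\infty$ and $|U|\leq\sigma$ near $-\infty$. Then $U(-\infty)=0$, and $U$ tends to a point of $Z$ at $+\infty$.
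\end{lemma}

\noindent{\it Proof.} Suppose that $U$ is bounded on a half line. Translates of $U$ towards the end of that half line have subsequences that converge in $C^{2m}_{\rm loc}$. Since $U^{(m)}\in L^2$, every limit is a bounded polynomial, hence a constant $y$, with $V'(y)=0$ and $V(y)=H$. At $-\infty$ this forces $y=0$ and $H=0$. Because $Z$ is finite, it remains only to show that $U$ is bounded.

Choose $R>\sigma$ and $\eta>0$ with $|V(u)|\geq\eta$ for $|u|\geq R$. Let $\ell\geq1$, and suppose that $|U|\geq R$ on some interval $I=[s,s+\ell]$. Take the leftmost such interval. Every earlier interval of length $\ell$ contains a point where $|U|<R$. Hence $I'=[s-2m\ell,s+\ell]$ contains $m$ such points, at mutual distances at least $\ell$. Taylor's formula and Lagrange interpolation at these points give
\be
\|U^{(k)}\|_{L^2(I')}\leq C\big(R\,\ell^{1/2-k}+\ell^{\,j-k}\|U^{(j)}\|_{L^2(I')}\big),\qquad 0\leq k\leq j,\quad 1\leq j\leq m,\label{interp}
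\ee
where $C$ depends only on $m$.

Multiply $H=0$ by $\varphi=\varphi_0((x-s)/\ell)$, where $\varphi_0\geq0$ is smooth, is supported in $(0,1)$ and has integral one. Integration by parts turns the terms containing $a_j$ into integrals of $U^{(j)}U^{(k)}\varphi^{(j-k)}$ with $1\leq k\leq j$. Since $V(U)$ has a fixed sign on $I$, \eqref{interp} yields
\be
\eta\ell\leq\Big|\int V(U)\varphi\,dx\Big|\leq C\sum_{j:\,a_j>0}\|U^{(j)}\|_{L^2}\big(R\,\ell^{1/2-j}+\|U^{(j)}\|_{L^2}\big).
\ee
The right hand side is bounded independently of $\ell$. So, for a fixed large $\ell$, every interval of length $\ell$ contains a point where $|U|<R$. Then \eqref{interp}, with $j=m$ and $k=0,1$, applies on every interval of length $(2m+1)\ell$ and shows that $U$ is bounded. $\square$

\medskip
Now let $V(\zeta_0)=0$ with $\zeta_0\neq0$. Choose a smooth, compactly supported $\chi\geq0$ that vanishes on $[-\sigma,\sigma]$ and has $\chi(\zeta_0)=1$. Let $J_n$ be the action with $V$ replaced by $V_n=V-\chi/n$. Since $H^m(\R)\subset L^\infty$, this is a $C^1$ functional on $H^m$, whatever the growth of $V$. On a fixed small ball we have $J_n=J\geq C^{-1}\|u\|_{H^m}^2$.

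Let $w_s$ equal $\zeta_0$ on $[-s,s]$ and fall to zero outside through two fixed smooth transitions. Then $J_n(w_s)=J_n(w_0)-2s/n$. Joining $0$ to $w_0$ by a segment and then increasing $s$ shows that the level
\be
d_n=\inf\Big\{\max_{0\leq\tau\leq1}J_n(g(\tau)):\ g\in C([0,1],H^m),\ g(0)=0,\ J_n(g(1))<0\Big\}
\ee
satisfies $0<\rho\leq d_n\leq C_0$, with $\rho$ and $C_0=\max_{0\leq\tau\leq1}J(\tau w_0)$ independent of $n$.

Following Jeanjean \cite{jeanjean}, we add the scale as a variable and consider on $\R\times H^m$
\be
\widetilde J_n(\theta,v)=J_n\big(v(e^{-\theta}\cdot)\big)=\frac12\sum_ja_je^{(1-2j)\theta}\int(v^{(j)})^2dx+e^\theta\int V_n(v)\,dx.
\ee
This functional is $C^1$ and has the same mountain pass level $d_n$. We use the minimax principle in the form of \cite[Theorem 2.8]{willem}. For small $\varepsilon$, within distance $2\sqrt\varepsilon$ of any admissible path whose maximum is at most $d_n+\varepsilon$, there is a point where $|\widetilde J_n-d_n|\leq2\varepsilon$ and $\|\widetilde J_n'\|\leq8\sqrt\varepsilon$. We apply this to paths lying in $\theta=0$ and put $u=v(e^{-\theta}\cdot)$. Since $\widetilde J_n-\partial_\theta\widetilde J_n=T(u)$, we obtain $u_n\in H^m$ with
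\be
J_n(u_n)\geq\rho/2,\qquad T(u_n)\leq C_0+1,\qquad \|J_n'(u_n)\|_{H^{-m}}\to0.
\ee

If $\sup|u_n|\leq\sigma$ along a subsequence, then $J_n'(u_n)u_n\geq C^{-1}\|u_n\|^2_{H^m}$. This gives $u_n\to0$, contradicting the lower bound on $J_n(u_n)$. We may therefore translate $u_n$ so that $|u_n|\leq\sigma$ on $(-\infty,0]$ and $|u_n(0)|=\sigma$. By \eqref{interp} the sequence is bounded in $H^m_{\rm loc}$. A subsequence converges weakly there, and locally uniformly, to a weak and hence classical solution $U$ of \eqref{profile}. This solution satisfies the hypotheses of Lemma \ref{l1} and has $|U(0)|=\sigma$. It is thus a soliton or a kink, which proves Theorem \ref{t1}.

\section{Fifth order solitons from solitons and kinks}

We turn to Theorem \ref{t2}. The first half of the proof is a version of the familiar spiral argument near a reversible saddle-focus \cite{devaney,ct,buffoni,harterich}. The second half disposes of the case in which that argument cannot be started.

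At each $\zeta\in Z$ the roots of $P$ are $\pm\lambda,\pm\bar\lambda$, with $\lambda=-\kappa+i\beta$ and $\kappa,\beta>0$. The unstable manifold of the origin is two dimensional. We label its nonconstant orbits $U_\theta$ by a small circle of initial data, $\theta\in S^1$, that meets each of them once. Let $\Theta_\zeta$ be the set of $\theta$ for which $U_\theta(+\infty)=\zeta$. By Theorem \ref{t1}, one of these sets is not empty.

Near $\zeta$, introduce coordinates $(A,B)\in\mathbb C^2$ by identifying $(U-\zeta,U',U'',U''')$ with the Cauchy data at $s=0$ of $\re(Ae^{\lambda s}+Be^{-\lambda s})$. With $r^2=|A|^2+|B|^2$,
\be
A'=\lambda A+o(r),\qquad B'=-\lambda B+o(r),\qquad H=\tfrac12\re(\gamma AB)+o(r^2).
\ee
At a point where $A=B$ we have $U'=U'''=0$, so the solution is even about that point.

For small $r$, $(|B|^2-|A|^2)'\geq\kappa r^2$. While $|B|\leq|A|$, the modulus $|A|$ decreases exponentially and $(\arg A)'\geq\beta/2$. Thus an orbit that starts near $\zeta$ with $|B|<|A|$ either stays in this region and lies in the local stable manifold, or leaves it at a first point $X$, where it crosses $|A|=|B|$ transversally. Leaving is an open condition, and $X$ depends continuously on the data.

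Let $\theta_0\in\Theta_\zeta$. At some large $x_0$, the orbit $U_{\theta_0}$ and all nearby ones lie in the region $|B|<|A|$. Suppose that some of these nearby orbits leave. Then there is an open arc of leaving orbits with an endpoint $\theta_1$ that stays. Along this arc $X(\theta)\to\infty$ as $\theta\to\theta_1$. Since $\arg A$ converges at $x_0$, its continuous determination at $X(\theta)$ tends to $+\infty$.

On the other hand, at $X(\theta)$ the relations $H=0$ and $|A|=|B|$ give $|\re(\gamma AB)|\leq\frac12|\gamma AB|$. So $\arg(AB)$ remains bounded along the arc, and
\be
\arg(A/B)=2\arg A-\arg(AB)\to+\infty.
\ee
Hence $A=B$ at $X(\theta)$ for infinitely many $\theta$. Each of these orbits is even about $X(\theta)$ and is a soliton.

We are left with the case in which, for every $\zeta$ and every $\theta_0\in\Theta_\zeta$, all nearby orbits stay. Then every $\Theta_\zeta$ is open. If $\Theta_0$ is not empty we have a continuum of solitons. Otherwise, take a component of a nonempty $\Theta_\zeta$ with $\zeta\neq0$. By the stable manifold theorem, $\|U_\theta-U_{\theta_0}\|_{H^2}=O(|\theta-\theta_0|)$ near any of its points. Since $U_{\theta_0}$ is a critical point of the action, $J(U_\theta)=T(U_\theta)$ has zero derivative and is constant on the component.

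At an endpoint of the component, Fatou's lemma gives $T<\infty$ on the interval of existence of the limiting orbit. That orbit is therefore bounded on bounded intervals, and so is global. By Lemma \ref{l1} the endpoint lies in one of the disjoint open sets $\Theta_{\zeta'}$, which is impossible. Hence $\Theta_\zeta=S^1$.

The circle of orbits leaving $0$ now maps continuously and injectively into the circle of orbits entering $\zeta$, and hence onto it. The unstable manifold of $0$ and the stable manifold of $\zeta$ then form an embedded $C^1$ sphere in $\R^4$. This sphere is Lagrangian, as are all stable and unstable manifolds of hyperbolic equilibria of a Hamiltonian system. But $\R^4$ contains no embedded Lagrangian sphere. Its normal bundle would be isomorphic to its tangent bundle, with Euler number $\pm2$, whereas a closed oriented surface in $\R^4$ has self-intersection number zero. This proves Theorem \ref{t2}.

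\section{Solitons with oscillating tails}

For $m\geq3$ a decaying solution can miss the slowest modes. For odd $m$ it can even decay without oscillating, as happens when the potential is designed to have a sech profile as a solution. We therefore single out the solitons from which bound states can be built.

Suppose that, at the vacuum $0$, $P$ has no imaginary roots, and that among its roots with negative real part the ones closest to the imaginary axis form a simple pair $\lambda,\bar\lambda$, with $\lambda=-\kappa+i\beta$ and $\beta>0$. We say that an even soliton $U$ is {\it regular} if

(R1) $U^{(j)}(x)=\re(A\lambda^je^{\lambda x})+o(e^{-\kappa x})$ as $x\to+\infty$, for $0\leq j\leq2m-1$, with $A\neq0$;

(R2) every solution of $(M+V''(U))\psi=0$ that decays at both ends is a multiple of $U'$.

\noindent In this section we construct a regular soliton in case (a) of Theorem \ref{t3}. We scale $x$ so that $a_m=1$, and write $f(u)=\sum_{k\geq2}b_ku^k$ with $b_k\geq0$.

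\subsection{A soliton with decreasing Fourier transform}

Give $H^m$ the norm $\|u\|^2=\int((u^{(m)})^2+cu^2)dx$. Let $\mathcal C$ be the convex cone of real $u\in H^m$ whose Fourier transform $\hat u$ is even, nonnegative and nonincreasing on $(0,\infty)$. The use of this cone is in the spirit of Fourier rearrangement \cite{ls}. Products and convolutions of even, nonnegative, nonincreasing functions are of the same kind. Hence $\Phi(u)=(M+c)^{-1}f(u)$ maps $\mathcal C$ into itself. The gradient of $J$ is $u-\Phi(u)$.

For nonzero $u\in\mathcal C$ all the integrals $\int u^{k+1}dx$ are positive. So $J(tu)$ has a unique, nondegenerate maximum $I(u)$ over $t>0$. Take a minimizing sequence $u_n$ for $I$ on $\mathcal C\setminus\{0\}$, scaled so that the maximum is at $t=1$. Then
\be
\|u_n\|^2=\int u_nf(u_n)\,dx,\qquad J(u_n)\geq\tfrac16\|u_n\|^2.
\ee
Thus $\|u_n\|$ is bounded and $\sup|u_n|$ is bounded away from zero.

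Monotonicity gives $\hat u_n(\xi)\leq C\min(|\xi|^{-1/2},|\xi|^{-m-1/2})$. By Helly's theorem and dominated convergence, a subsequence of $\hat u_n$ converges in $L^1$. So $u_n$ converges uniformly to a nonzero $U\in\mathcal C$, and $\int u_n^{k+1}dx\to\int U^{k+1}dx$ for $k\geq2$. It follows that $J(tU)\leq\liminf J(tu_n)\leq\inf I$ for every $t$, so $U$ is a minimizer.

Scale $U$ so that its maximum is at $t=1$. The segment from $U$ to $\Phi(U)$ lies in $\mathcal C$, and the derivative of $I$ along it at $U$ is $-\|U-\Phi(U)\|^2$. Hence $U=\Phi(U)$, and $U$ is an even soliton. It is real analytic and decays exponentially with all its derivatives.

\subsection{The height and the side lobes}

Let $y_2<y_1<y_0$ be the positive zeros of $V''$, $V'$ and $V$, so that
\be
\sum kb_ky_2^{k-1}=\sum b_ky_1^{k-1}=\sum\frac{2b_k}{k+1}\,y_0^{k-1}=c.\label{levels}
\ee
We have $V''(y)>0$ for $|y|<y_2$, and $V'(y)/y>0$ for $|y|<y_1$. The inequalities $k(k+1)/2\leq3^{k-1}$ and $k\leq2^{k-1}$ give $y_0\leq3y_2$ and $y_1\leq2y_2$. The Cauchy--Schwarz inequality, applied to the first and last sums in \eqref{levels}, gives $\sum b_k(y_0y_2)^{(k-1)/2}\leq c$, that is, $y_0y_2\leq y_1^2$. Since $t+2/t\leq3$ for $t=y_1/y_2\in[1,2]$, we obtain
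\be
y_0\leq3y_2,\qquad y_0+2y_2\leq3y_1.\label{ratios}
\ee

The numbers $\mu_j=(-1)^jU^{(2j)}(0)$ are positive, because $\hat U\geq0$. At $x=0$, equation \eqref{profile} and the relation $H=0$ read
\be
V'(U(0))=-\mu_m<0,\qquad V(U(0))=\frac12\sum_{j=1}^{m-1}\mu_j\mu_{m-j}>0.
\ee
Therefore
\be
y_1<U(0)<y_0.\label{height}
\ee

Next, put $\sinc z=(\sin z)/z$. An integration by parts gives Khinchine's representation
\be
U(x)=\int_0^\infty\sinc(\xi x)\,d\nu(\xi),\qquad d\nu=-\frac1\pi\,\xi\,\hat U'(\xi)\,d\xi\geq0,
\ee
where $\nu$ has total mass $U(0)$. We use two elementary facts:
\be
\sinc z\geq-\tfrac14,\qquad \sinc z'\leq\tfrac13+\tfrac23\sinc z\quad(0\leq z\leq z').\label{sinc}
\ee
The first is clear for $z\leq\pi$ and for $z\geq4$, and in between it follows from $|\sin z|\leq z-\pi\leq z/4$. The second follows from monotonicity if $z'\leq\pi$. If $z'>\pi$, its left side is at most $1/(2\pi)$ and its right side is at least $1/6$. Integrating \eqref{sinc} against $\nu$, we find
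\be
U(x)\geq-\tfrac14U(0),\qquad U(x')\leq\tfrac13U(0)+\tfrac23U(x)\quad(0\leq x\leq x').\label{lobes}
\ee

Let $x_*$ be the first positive point where $U=y_2$. Let $x_0>x_*$ be the first positive zero of $U$, with $x_0=\infty$ if there is none. From \eqref{ratios}, \eqref{height} and \eqref{lobes},
\be
-y_2<U(x)<y_1\quad(x\geq x_*),\qquad\qquad |U(x)|<y_2\quad(x\geq x_0).\label{tail}
\ee

\subsection{Counting sign changes}

Let $q\not\equiv0$ be real analytic, and let $y\not\equiv0$ solve
\be
(-1)^my^{(2m)}+q(x)\,y=0.\label{linear}
\ee
Outside a discrete set, none of $y,y',\dots,y^{(2m)}$ vanishes. Let $S_y(x)$ be the number of sign changes in this sequence. This is the Budan--Fourier count, whose monotonicity for two-term equations is classical \cite{elias,mps}. A different count of sign changes has recently been used for positive solutions of polyharmonic equations \cite{konig}. We prove what we need.

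For $q=c$, the decaying modes of \eqref{linear} have the exponents
\be
\lambda_k=c^{1/2m}e^{i\theta_k},\qquad\theta_k=\frac{(m+1+2k)\pi}{2m},\qquad0\leq k\leq\frac{m-1}2,
\ee
and their conjugates. Their decay rates increase strictly with $k$, and $\lambda_0$ is not real because $m\geq2$.

\begin{lemma}\label{l2}
(i) $S_y$ is nonincreasing on any interval where $q\neq0$. It increases by at most one across a zero of $q$.

(ii) If $y$ is even or odd, then $S_y(0+)\leq m$. If equality holds, the $m$ numbers $y^{(j)}(0)$, with $0\leq j\leq2m-1$ and $j$ of the same parity as $y$, are nonzero and alternate in sign.

(iii) Suppose that $q-c$ decays exponentially and $y\to0$ as $x\to+\infty$. Then for some $k$ and some $A\neq0$ we have $y^{(j)}=\re(A\lambda_k^je^{\lambda_kx})+o(|e^{\lambda_kx}|)$ for $0\leq j\leq2m$. Moreover, $S_y=m+1+2k$ for large $x$.
\end{lemma}

\noindent{\it Proof.} $S_y$ counts the indices $j\in\{0,\dots,2m-1\}$ with $y^{(j)}y^{(j+1)}<0$. At a given point, let $E$ be the set of indices in this range with $y^{(j)}=0$. For $j\in E$ the product is half the derivative of $(y^{(j)})^2$, so it changes from negative to positive. These indices lower the count by $|E|$. An index $j\notin E$ can raise the count, by one, only if $y^{(j+1)}$ vanishes at the point. By \eqref{linear} this means that $j+1$, taken modulo $2m$, is in $E$, unless $j=2m-1$ and $q=0$ there. So the gain is at most $|E|$ if $q\neq0$, and at most $|E|+1$ otherwise. This proves (i).

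For (ii), at the origin $|E|\geq m$ and $S_y(0+)\leq2m-|E|$. If $S_y(0+)=m$, then $|E|=m$, and $y^{(j)}y^{(j+1)}<0$ just to the right of $0$ for every $j\notin E$. For $j\leq2m-3$ this says that $y^{(j)}(0)y^{(j+2)}(0)<0$.

The asymptotic formula in (iii) follows from Levinson's theorem \cite[Ch.~3]{cl}. By this theorem, if $q-c$ is integrable, each of the simple characteristic roots $\lambda$ gives a solution with $y^{(j)}=e^{\lambda x}(\lambda^j+o(1))$, and these solutions form a basis. Along a suitable sequence $x\to\infty$, the signs of the $y^{(j)}$ are then those of $\cos(\phi+j\theta_k)$, with $\phi$ fixed and none of these cosines zero. Each step in $j$ crosses at most one zero of the cosine, and the $2m$ steps cross $2m\theta_k/\pi=m+1+2k$ zeros. By (i), $S_y$ eventually keeps this value. $\square$

\subsection{The soliton is regular}

We apply the lemma to $U-y_1$ and to $U$. The even function $U-y_1$ solves \eqref{linear} with $q=V'(U)/(U-y_1)$, which is negative on $[0,x_0)$. The function $U$ solves it with $q=V'(U)/U$, which is positive on $[x_*,\infty)$ by \eqref{tail}. Hence
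\be
S_{U-y_1}\leq m\quad\hbox{on }(0,x_0),\qquad\qquad S_U\geq m+1\quad\hbox{on }(x_*,\infty).
\ee
On $(x_*,x_0)$ we have $0<U<y_1$, so the two sequences differ only in the sign of their first entry. Thus $S_{U-y_1}=S_U+\operatorname{sign}U'$ there. This is possible only if $U'<0$ and $S_U=m+1$, outside a discrete set.

Since $S_U$ cannot increase afterwards, Lemma \ref{l2}(iii) holds for $U$ with $k=0$. This is (R1), with
\be
\kappa=c^{1/2m}\sin\frac\pi{2m},\qquad\beta=c^{1/2m}\cos\frac\pi{2m}.\label{beta}
\ee
We have also shown that $U$ decreases strictly on $(x_*,x_0)$. Together with \eqref{tail}, this implies that $V''(U)$ vanishes at only one point of $[0,\infty)$, namely $x_*$.

Now let $\psi\not\equiv0$ be an even or odd decaying solution of \eqref{linear} with $q=V''(U)$. Its count starts at most at $m$, gains at most one at $x_*$, and ends at least at $m+1$. So $S_\psi(0+)=m$, and the equality case of Lemma \ref{l2}(ii) applies. In particular, every such odd solution has $\psi'(0)\neq0$. The odd solutions are therefore the multiples of $w=U'$.

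If $\psi$ is even, consider the constant of motion
\be
\Omega=\sum_{j=0}^{2m-1}(-1)^j\psi^{(j)}w^{(2m-1-j)}.
\ee
It vanishes at infinity. At the origin it equals $\sum_{j=0}^{m-1}\psi^{(2j)}(0)\,w^{(2m-1-2j)}(0)$. Both factors alternate in sign with $j$, so all the terms are nonzero and have the same sign. This contradiction excludes even solutions. Since $q$ is even, every decaying solution splits into an even and an odd one, and (R2) follows.

\section{Multi-soliton solutions from solitons}

We now show that a regular soliton $U$, for a polynomial flux, gives the conclusion of Theorem \ref{t3}. The construction is a Lyapunov--Schmidt reduction of a standard kind \cite{sandstede}. We give it in a form that is uniform in the number of solitons.

\subsection{Bound states from a regular soliton}

Take centres $x_1<\dots<x_N$ with gaps $\ell_i=x_{i+1}-x_i$. Let $\ell$ be the smallest gap, and assume that $\ell_i\leq3\ell/2+C$ for a fixed $C$. All estimates below refer to $\ell\to\infty$ and are uniform in $N$. Put $U_i=U(\cdot-x_i)$ and $W=\sum U_i$. Fix a smooth $Y$, supported in $[-1,1]$, with $\int YU'dx=1$, and put $Y_i=Y(\cdot-x_i)$. We first look for $u=W+w$ and numbers $\tau_i$ such that
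\be
Mu+V'(u)=\sum_i\tau_iY_i,\qquad\int wY_i\,dx=0\quad(1\leq i\leq N).\label{projected}
\ee

Let $C_0^k$ be the space of functions whose derivatives up to order $k$ are continuous and vanish at infinity. The relevant linear map is
\be
(w,\tau)\mapsto\Big((M+c-f'(W))w-\sum_i\tau_iY_i,\ \Big(\int wY_i\,dx\Big)_i\Big),\label{bordered}
\ee
from $C_0^{2m}\times\R^N$ to $C_0^0\times\R^N$, with supremum norms. Since $M+c$ is invertible and $f'(W)$ vanishes at infinity, this map is Fredholm of index zero. We claim that it has a uniformly bounded inverse for large $\ell$.

If not, there is a sequence with $\ell\to\infty$ and $\sup|w|+\max|\tau_i|=1$ whose images tend to zero. The equation bounds $w$ in $C^{2m}$. Around any sequence of centres we obtain a bounded limit with
\be
(M+V''(U))w=\tau Y,\qquad\int wY\,dx=0.
\ee
This limit decays exponentially, because $P$ has no imaginary roots. Multiplying by $U'$ and integrating gives $\tau=0$, and then (R2) gives $w=0$. Hence $\max|\tau_i|\to0$, and the point where $|w|$ is largest moves away from all the centres. Around that point we obtain a nonzero bounded solution of $(M+c)w=0$, which does not exist. This proves the claim.

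Let $x_k$ be the centre nearest to $x$, at distance $d$. Then $|U_k(x)|\leq Ce^{-\kappa d}$ and $\sum_{i\neq k}|U_i(x)|\leq Ce^{-\kappa\max(d,\ell-d)}$. Since $f(0)=f'(0)=0$, it follows that
\be
\sup_x\Big|f(W)-\sum_if(U_i)\Big|\leq Ce^{-\kappa\ell}.
\ee
The contraction principle now solves \eqref{projected}. The solution depends continuously on the centres and satisfies $\|w\|_{C^{2m}}\leq Ce^{-\kappa\ell}$.

It remains to choose the gaps so that all $\tau_i$ vanish. By \eqref{H}, the first integral of $u$ is constant between the supports of the $Y_i$. Denote its value in the $i$-th gap by $h_i$, and its values in the two unbounded regions by $h_0=h_N=0$. Then
\be
h_i-h_{i-1}=\tau_i\int Y_iu'\,dx=\tau_i(1+o(1)).
\ee
So it suffices to solve $h_1=\dots=h_{N-1}=0$.

We evaluate $h_i$ at the middle of the gap. There $w$ and all but the two adjacent solitons contribute $o(e^{-\kappa\ell_i/2})$, because $\ell_i\leq3\ell/2+C$. By (R1) and evenness, the Cauchy data of $u$ agree, up to this error, with those of $\re\big(Ae^{\lambda\ell_i/2}(e^{\lambda s}+e^{-\lambda s})\big)$ at $s=0$. Formula \eqref{H2} then gives
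\be
2e^{\kappa\ell_i}h_i=\re\big(\gamma A^2e^{i\beta\ell_i}\big)+o(1).\label{gap}
\ee
Since $\gamma A^2\neq0$, the leading term has simple zeros at $\ell_0+\pi\mathbb Z/\beta$, for some $\ell_0$.

We may assume $\epsilon<\pi/(2\beta)$. Let the gaps range over the box $|\ell_i-\ell_0-\pi n_i/\beta|\leq\epsilon$. For large $n$, \eqref{gap} shows that $h_i$ has opposite signs on the two $i$-th faces of this box. By the Poincar\'e--Miranda theorem, all the $h_i$ vanish at a common point. This gives the soliton \eqref{multi}, with $n_0$ independent of $N$.

For a doubly infinite sequence, we solve the problem for longer and longer central blocks, keep one centre at the origin, and pass to a locally uniform limit. Together with section {\bf V}, this proves case (a) of Theorem \ref{t3}.

\subsection{Arbitrary dispersion and flux}

In case (b), let $b_p$ be the leading coefficient of $f$. If $p$ is even we can arrange $b_p>0$ by changing the sign of $u$. The substitution $U(x)=(c/b_p)^{1/(p-1)}v((c/a_m)^{1/2m}x)$ turns \eqref{profile} into an equation of the same form, with speed one. As $c\to\infty$, its coefficients tend to those of
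\be
(-1)^mv^{(2m)}+v=v^p.\label{pure}
\ee
This equation has a regular soliton, so we need only check that regularity survives a small change of the coefficients.

For coefficients near those of \eqref{pure}, the roots of $P$ stay simple and the slowest pair stays nonreal. The Green function of $M+1$ is $K(x)=\sum_\nu\rho_\nu e^{\nu|x|}$, where the sum is over the roots with negative real part and the $\rho_\nu$ depend continuously on the coefficients. Fix $\eta\in(\kappa/2,\kappa)$, and solve $v=K*f(v)$ in the space of continuous functions with norm $\sup e^{\eta|x|}|v|$. This space contains all the decaying solutions of the linearized equation.

The linearization $\psi\mapsto\psi-K*(f'(v)\psi)$ is the identity minus a compact operator, and it depends continuously on $v$ and on the coefficients. At the regular soliton its kernel is spanned by the odd function $v'$. The implicit function theorem, applied to even functions, gives a nearby even soliton. The dimension of the kernel cannot increase under a small perturbation, so (R2) persists.

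Finally, $f(v)=O(e^{-2\eta|x|})$ and $2\eta>\kappa$. Dominated convergence in $v^{(j)}=K^{(j)}*f(v)$ gives the expansion in (R1), with
\be
A=2\rho_\lambda\int e^{-\lambda y}f(v(y))\,dy.
\ee
This amplitude is continuous in the coefficients, so it remains nonzero. The proof of Theorem \ref{t3} is complete.

\section{Some higher order equations and their travelling solutions}

We begin with \eqref{fifth} and its analogues of every order,
\be
u_t+\alpha uu_x+\delta\,\partial_x^{2m+1}u=0,\qquad\alpha\delta\neq0,\quad m\geq2.
\ee
Put $a=(-1)^{m+1}\delta$. For a soliton in $H^m$, multiplying the profile equation by $U$ and combining the result with $\int H\,dx=0$ gives
\be
c\int U^2dx=(6m-1)\,a\int(U^{(m)})^2dx.
\ee
So $ac>0$ is necessary. When it holds, $U=(2c/\alpha)\,v((c/a)^{1/2m}x)$ reduces the equation to \eqref{pure} with $p=2$. There is then a regular soliton, and by \eqref{height} its amplitude lies strictly between $2|c/\alpha|$ and $3|c/\alpha|$. There are also bound states of any number of copies of it. By \eqref{beta}, the allowed distances are asymptotically spaced by $\pi(a/c)^{1/2m}/\cos(\pi/2m)$. For \eqref{fifth} the condition is $c\delta<0$, and the existence of bound states was known \cite{buffoni,bs}; here it is obtained for every $m$.

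Case (a) also covers the higher order versions of the positive mKdV equation and of the Gardner equation with positive coefficients. For $p=3$, \eqref{pure} is the standing wave equation of the nonlinear Schr\"odinger equation with pure dispersion of order $2m$ \cite{runge}. Each member of that hierarchy with $m\geq2$ therefore has bound states of any number of solitons.

Next, consider the pKdV flux of \cite{bdls}, which we take as $f(u)=ap(1+2p)|u|^{1+1/p}$ with real $a,p>0$. Here $Z=\{0\}$ for every $c>0$. Theorem \ref{t1} gives a soliton at every order, and Theorem \ref{t2} gives infinitely many at fifth order whenever $a_1\geq0$ and $a_1^2<4a_2c$.

Finally, consider the Chebyshev potentials of \cite{bdls},
\be
\widetilde V(v)=\frac{k^2}{2a^2}(1-v^2)\,T_a^2(v),\qquad a=1,2,\dots,
\ee
where $T_a$ is the Chebyshev polynomial. Their vacua are the zeros of $T_a$, and $\widetilde V''=k^2$ at each of them. Any vacuum can be moved to the origin. By Theorem \ref{t1}, a soliton or a kink leaves each vacuum at every order, for all nonnegative dispersion coefficients. By Theorem \ref{t2}, at fifth order with $a_1^2<4a_2k^2$ each vacuum carries infinitely many solitons. This includes the inner vacua, where the third order equation has only kinks.

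\section{Concluding remarks}

We have shown that the potential which determines the solitons and kinks of a third order equation also guarantees such waves at every higher order, when the dispersion coefficients are nonnegative. From the fifth order on, we have constructed bound states of any number of solitons and uncountably many bounded travelling waves. For polynomial equations at large speed the classification is complete: there are infinitely many solitons exactly when the order is at least five and the flux is focusing.

The solutions obtained here are not given in closed form, and we have not studied their stability. The multi-solitons travel as a single body, so they say nothing about collisions of solitons with different speeds. For $m\geq3$ it remains open whether a general potential as in Theorem \ref{t1} has infinitely many solitons. The obstacle is the possible absence of the slowest mode from the tail. It would be interesting to know whether the count of section {\bf V} can overcome it for noninteger powers, where the Fourier transform argument is not available.

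\end{document}
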